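\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\cS{\mathcal{S}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{exam}[equation]{Example}
\newtheorem{rem}[equation]{Remark}
\newtheorem{problem}[equation]{Open Problem}

\title{Sharp Stability Theorems for Complete Systems of Exponentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For each $1\le p\le\infty$ we determine exactly which bounds on a perturbation of the frequencies preserve the $L^p$ excess of every system of complex exponentials. In particular, the Elsner--Peterson theorem holds only for $p=2$. We also find the sharp bound for the change in the $L^2$ excess under a bounded perturbation.
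\end{abstract}

\section{Introduction}

How far can the frequencies of a complete system of exponentials be moved before completeness is lost?
To fix notation, let $X_p=L^p([-\pi,\pi],dt/2\pi)$ for $1\le p<\infty$, let $X_\infty=C[-\pi,\pi]$, and let $q$ be the exponent conjugate to $p$. A sequence $\Lambda=(\lambda_n)_{n\ge1}$ of complex numbers is \emph{complete in $X_p$} if the functions $e^{i\lambda_nt}$ span a dense subspace. A number $\lambda$ that is listed $k$ times contributes the functions $t^je^{i\lambda t}$, $0\le j<k$.

\begin{defin}
The \emph{excess} $E_p(\Lambda)\in\mathbb Z\cup\{\pm\infty\}$ is the supremum of the integers $k$ for which $\Lambda$, with $k$ terms deleted, is complete in $X_p$. For negative $k$ this means that $-k$ terms are adjoined.
\end{defin}

It does not matter which terms are deleted or adjoined; see Section \ref{secspaces}.

\begin{defin}
A sequence $\varepsilon=(\varepsilon_n)$ of nonnegative numbers is \emph{admissible for $X_p$} if $E_p(\Lambda)=E_p(M)$ for all complex sequences $\Lambda=(\lambda_n)$ and $M=(\mu_n)$ that satisfy
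\[
|\lambda_n-\mu_n|\le\varepsilon_n,\qquad n\ge1 .
\]
\end{defin}

The term comes from Sedletskii \cite{sed81}, who considered real regular sequences in $L^2$. Here nothing is assumed about $\Lambda$. Its points may form large clusters, they need not lie in a strip, and they may be listed in any order. Our purpose is to find all the admissible sequences.

\subsection{Classical Stability Theorems}

We begin with what is known. Surveys can be found in \cite{red77} and \cite[Chapter 3]{you01}, further criteria in \cite{ry83}, and extensions to model spaces in \cite{fri02,bar06}.

\begin{exam}{\bf The Alexander--Redheffer Theorem.}\label{exar}
Every summable sequence is admissible, for every $p$ \cite{ar67}. Peterson \cite{pet74} showed that this cannot be improved by inserting weights with infimum zero into the series $\sum|\lambda_n-\mu_n|$.
\end{exam}

\begin{exam}{\bf Regularly distributed frequencies in $L^2$.}\label{exsed}
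Suppose that $\Lambda$ lies in a horizontal strip and has a bounded number of points in each unit square. Sedletskii \cite{sed74} proved that a perturbation belonging to any $\ell^r$, $r<\infty$, then preserves completeness and minimality in $L^2$. For real sequences satisfying regularity hypotheses, a decreasing majorant with $\sum\varepsilon_n/n<\infty$ suffices, while $\varepsilon_n\to0$ does not; see \cite{red77,sed77}. In \cite{sed81} the majorants with $\varepsilon_n\downarrow0$ and $\varepsilon_{n+1}\sim\varepsilon_n$ that work for real regular sequences are characterized.
\end{exam}

\begin{exam}{\bf Sedletskii's results in $L^p$.}
The excesses of neighboring systems in $L^p$ were studied in \cite{sed83}. The exponent $s$ given by
\begin{equation}\label{eqs}
\frac1s=\Big|\frac1p-\frac12\Big|,
\end{equation}
and the connection with Fourier multipliers, come from Sedletskii's work. For instance, when $p\ne2$, an $\ell^s$ perturbation of the integers yields a system equivalent to the trigonometric system, and the exponent is sharp \cite{sed19}.
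\end{exam}

\begin{exam}{\bf The Elsner--Peterson Theorem.}\label{exep}
If $\re\lambda_n=\re\mu_n$ and $\sup_n|\lambda_n-\mu_n|<\infty$, then $E_2(\Lambda)=E_2(M)$ \cite{els71,pet74}. Sedletskii \cite{sed85} showed that the corresponding statement is false in $L^1$ and in $C$.
\end{exam}

Does the theorem of Example \ref{exep} hold for any other $p$? As far as we know, this has remained open for every $p\in(1,\infty)$ other than $2$.

\subsection{Characterization of Admissible Sequences}

The decreasing rearrangement of a complex sequence $h$ is given by
\[
h_k^*=\sup_{\#J=k}\ \min_{n\in J}|h_n| ,\qquad k\ge1.
\]

\begin{defin}
Let $\cS_p$ be the set of sequences for which the following quantity is finite:
\[
\|h\|_{\cS_p}=
\begin{cases}
\big(\sum_n|h_n|^2\big)^{1/2}&\text{if }p=1\text{ or }p=\infty,\\[4pt]
\sup_k\,k^{|1/p-1/2|}\,h_k^*&\text{if }1<p<\infty,\ p\ne2,\\[4pt]
\sum_k h_k^*/k&\text{if }p=2.
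\end{cases}
\]
\end{defin}

Thus $\cS_p$ is $\ell^2$, weak $\ell^s$, or the Matsaev sequence space.

\begin{thm}\label{thmmain}
Let $1\le p\le\infty$. A sequence is admissible for $X_p$ if and only if it belongs to $\cS_p$.
\end{thm}

In particular, the hypotheses on the distribution of $\Lambda$ can be removed from the sufficient conditions of Example \ref{exsed}. Since $\ell^2\subseteq\cS_p$ for all $p$, we also obtain the following improvement of Example \ref{exar}.

\begin{cor}
If $\sum|\lambda_n-\mu_n|^2<\infty$, then $E_p(\Lambda)=E_p(M)$ for all $1\le p\le\infty$.
\end{cor}

\subsection{Imaginary Perturbations}

When $p\neq2$, nothing is gained by prescribing the direction in which the frequencies move, even if they start out real and evenly spread.

\begin{thm}\label{thmdir}
Let $1\le p\le\infty$ and let $\varepsilon\notin\cS_p$ be a nonnegative sequence. Let $\omega$ be any unimodular number if $p\ne2$, and let $\omega=1$ if $p=2$. Then there are real sequences $(\lambda_n)$ and $(h_n)$, with $|h_n|\le\varepsilon_n$, such that $(\lambda_n)$ is incomplete in $X_p$ and $(\lambda_n+\omega h_n)$ is complete in $X_p$. Moreover, the number of $\lambda_n$ in any bounded interval differs from the length of the interval by at most an absolute constant.
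\end{thm}

Taking $\omega=i$ and $\varepsilon_n=1/\log(n+1)$ answers the question above.

\begin{cor}\label{corep}
The Elsner--Peterson theorem fails in $X_p$ for every $p\ne2$. It fails even when $\Lambda$ is real and the imaginary displacements tend to zero.
\end{cor}

The frequencies in these examples can be taken to be distinct, since Theorem \ref{thmmain} allows us to add the same summable real sequence to both systems.

\subsection{Bounded Perturbations}

A constant sequence $\delta>0$ is never admissible, but its effect on the excess is limited.

\begin{thm}\label{thmbdd}
Let $\delta>0$, and let $\Lambda$ and $M$ be complex sequences with $|\lambda_n-\mu_n|\le\delta$ for all $n$. Then
\[
E_2(\Lambda)-\lceil4\delta\rceil\ \le\ E_2(M)\ \le\ E_2(\Lambda)+\lceil4\delta\rceil .
\]
For every $\delta$ the bound is attained by a pair of real sequences of finite excess.
\end{thm}

For perturbations of the integers, the constant $4\delta$ is familiar from Levinson's estimates \cite{lev40} and Kadec's theorem \cite{kad64}. Theorem \ref{thmbdd} says that the same constant governs every sequence.

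\subsection{The Method}

Incomplete sequences are zeros of Fourier--Laplace transforms. Instead of comparing two infinite products, we move the zeros of a transform $F$ continuously, giving $\lambda_n$ the velocity $h_n$. The velocity of $F$ is then
\[
-\sum_n h_n\frac{F(z)}{z-\lambda_n},
\]
and it is enough to bound this linear expression, uniformly in $F$. Clusters of zeros make the sum $\sum h_n/(z-\lambda_n)$ large, but by Jensen's formula they also make $F$ small. The second effect lets us replace the zeros by points whose counting measure is a Carleson measure, and then Hardy space theory applies. This is carried out in Sections \ref{sectrans} and \ref{secvel}. The stability statements are deduced in Section \ref{secpos}, and the examples are built in Section \ref{secneg}.

For $p\ne2$, Theorem \ref{thmbdd} and \eqref{eqcompare} below bound the change in $E_p$ by $\lceil4\delta\rceil+1$.

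\begin{problem}
Find the sharp form of Theorem \ref{thmbdd} for $p\ne2$.
\end{problem}

\section{The Fourier--Laplace Transform}\label{sectrans}

\subsection{The Spaces $B_p$}\label{secspaces}

The facts in this subsection are standard. Let $B_p$ be the Banach space of entire functions
\[
F(z)=\varphi(e^{iz\,\cdot}),\qquad\varphi\in X_p^*,
\]
with $\|F\|_{B_p}=\|\varphi\|$. The functional $\varphi$ is given by a density in $L^q(dt/2\pi)$ if $p<\infty$, and by a measure if $p=\infty$. The spaces $B_p$ increase with $p$, the inclusions are contractive, and $\|F\|_{B_2}=\|F\|_{L^2(\R)}$. We have
\[
|F(z)|\le\|F\|_{B_p}\,e^{\pi|\im z|}.
\]
By weak-* compactness and Montel's theorem, a bounded sequence in $B_p$ has a subsequence that converges locally uniformly to an element of $B_p$. By the Hahn--Banach theorem, $\Lambda$ is incomplete in $X_p$ exactly when some nonzero $F\in B_p$ vanishes on $\Lambda$. Here and below, vanishing on a list of points is understood with multiplicities.

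If $F\in B_\infty$ and $F(\lambda)=0$, apply $\varphi$ to the identity
\[
\frac{e^{izt}-e^{i\lambda t}}{z-\lambda}=i\int_0^te^{i\lambda(t-u)}e^{izu}\,du .
\]
Fubini's theorem shows that $F(z)/(z-\lambda)$ has a bounded density, that is,
\begin{equation}\label{eqdiv}
\frac{F(z)}{z-\lambda}\in B_1 .
\end{equation}
So if $F\in B_p$, then $F(z)(z-\mu)/(z-\lambda)\in B_p$ for every $\mu$. It follows that changing finitely many terms of a sequence does not affect its completeness. It also follows from \eqref{eqdiv} that
\begin{equation}\label{eqcompare}
E_{p_2}(\Lambda)\le E_{p_1}(\Lambda)\le E_{p_2}(\Lambda)+1,\qquad p_1\le p_2 .
\end{equation}

\subsection{A Maximal Function}

We use a maximal function of the kind introduced by Peetre \cite{pee75}. For $F\in B_\infty$ and $x\in\R$, put
\[
F^\sharp(x)=\sup_{u\in\R}\frac{|F(u)|}{|u-x+i|},\qquad\qquad P(x)=\frac1{\pi(1+x^2)} .
\]
Note that $|F|\le F^\sharp$ on $\R$. The letter $C$ will denote constants that depend at most on the exponents involved.

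\begin{lem}
For $F\in B_\infty$, $x\in\R$ and $z\in\C$,
\begin{align}
|F(z)|&\le(1+|z-x|)\,e^{\pi|\im z|}\,F^\sharp(x),\label{eqgrow}\\
F^\sharp(x)^2&\le C\,(P*|F|^2)(x).\label{eqmax}
\end{align}
In particular, $\|F^\sharp\|_{L^2}\le C\|F\|_{L^2}$.
\end{lem}

\begin{proof}
The function $e^{i\pi z}F(z)/(z-x+i)$ is holomorphic on the closed upper half-plane and tends to zero at infinity there. On $\R$ it is bounded by $F^\sharp(x)$. The maximum principle gives \eqref{eqgrow} for $\im z\ge0$, and the lower half-plane is symmetric.

Fix a Schwartz function $\kappa$ with $\int\kappa(v)e^{-ivt}dv=1$ for $|t|\le\pi$. Then $F=F*\kappa$ on $\R$. Since $|v-x+i|\le(1+|u-v|)\,|u-x+i|$, we have
\[
\frac{|F(u)|}{|u-x+i|}\le\int_\R\frac{|F(v)|}{|v-x+i|}\,(1+|u-v|)\,|\kappa(u-v)|\,dv ,
\]
and \eqref{eqmax} follows from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Clusters of Zeros}

For nonzero $F\in B_\infty$, let
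\[
w_F(x)=\frac{|F(x)|}{F^\sharp(x)}\in[0,1].
\]
The next lemma says in three ways that $w_F$ is small where the zeros of $F$ are crowded.

\begin{lem}\label{lemjen}
Let $F\in B_\infty$ be nonzero and vanish on $\lambda_1,\dots,\lambda_N$. Let $x\in\R$ satisfy $F(x)\ne0$, put $w=w_F(x)$, and let $d_1\le\dots\le d_N$ be the distances $|x-\lambda_n|$ in increasing order.
\begin{enumerate}
\item[(i)] For each $k$, we have $w/d_k\le9/k$.
\item[(ii)] If $\rho>0$ and at least $9\rho$ of the $d_k$ are at most $\rho$, then $w/d_1\le1/\rho$.
\item[(iii)] For $R\ge1$, we have $\displaystyle w\sum_{d_k\le R}\frac1{d_k}\le2w\log R+C$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\ell=\log(1/w)$. The mean of $\pi|\im z|$ over the circle $|z-x|=r$ is $2r$. So Jensen's formula and \eqref{eqgrow} give
\begin{equation}\label{eqjen}
\nu(r):=\sum_k\log^+\frac r{d_k}\ \le\ 2r+\log(1+r)+\ell\ \le\ 3r+\ell .
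\end{equation}

(i) We have $k\log(r/d_k)\le\nu(r)$. With $r=k/3$ this gives $w\le(3ed_k/k)^k$. Hence $w\le w^{1/k}\le9d_k/k$.

(ii) The hypothesis gives $\nu(e\rho)\ge9\rho+\log(\rho/d_1)$. As $3e<9$, we get $\log(\rho/d_1)\le\ell$ from \eqref{eqjen}.

(iii) A sum of numbers that are at least $2$ does not exceed their product. Therefore
\[
\sum_{d_k<1}\frac2{d_k}\le e^{\nu(2)}\le\frac{3e^4}{w}.
\]
Let $\nu_R$ be the part of the sum $\nu$ in which $1\le d_k\le R$. Then
\[
\sum_{1\le d_k\le R}\frac1{d_k}=\int_1^\infty\frac{\nu_R(r)}{r^2}\,dr .
\]
By \eqref{eqjen}, the integral over $[1,eR]$ is at most $2\log R+C+\ell$. If $r\ge eR$ and $d\le R$, then $\log(eR/d)\ge1$, so $\log(r/d)\le\log(eR/d)\log(r/R)$. Thus the integral over $[eR,\infty)$ is at most
\[
\nu(eR)\int_{eR}^\infty\frac{\log(r/R)}{r^2}\,dr=\frac{2\nu(eR)}{eR}\le6+\ell .
\]
Add these estimates, multiply by $w$, and use $w\ell\le1$.
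\end{proof}

\subsection{A Test for Completeness}

Let $\Gamma=\{z:|\re z|=|\im z|\}$. We shall use the inequality
\begin{equation}\label{eqgamma}
|z-x|\ge\frac{\max(|z|,|x|)}{\sqrt2},\qquad z\in\Gamma,\ x\in\R .
\end{equation}
We shall also use the fact that a quotient of entire functions of order at most $1$, if entire, has order at most $1$; see \cite{levin96}.

\begin{lem}\label{lemtest}
Let $G$ be an entire function of order at most $1$. Suppose that, for some $K$,
\[
|G(z)|\ge|z|^{-K}e^{\pi|\im z|}\qquad\text{for all large }z\in\Gamma .
\]
If $G\notin B_p$, then the zero sequence of $G$ is complete in $X_p$.
\end{lem}

\begin{proof}
Suppose a nonzero $H\in B_p$ vanishes on this sequence. Then $H/G$ is entire, has order at most $1$, and is polynomially bounded on $\Gamma$. By the Phragm\'en--Lindel\"of theorem in the four right-angled sectors, it is a polynomial. Dividing $H$ by the linear factors of this polynomial, we get $G\in B_p$ from \eqref{eqdiv}, a contradiction.
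\end{proof}

\section{Moving the Zeros}\label{secvel}

The aim of this section is the following estimate, whose constant is independent of the number and position of the zeros.

\begin{prop}\label{propvel}
Let $1\le p\le\infty$, let $F\in B_p$ vanish on $\lambda_1,\dots,\lambda_N$, and let $h\in\C^N$. Then
\[
\Big\|\sum_{n=1}^Nh_n\frac{F(z)}{z-\lambda_n}\Big\|_{B_p}\le C\,\|h\|_{\cS_p}\|F\|_{B_p}.
\]
\end{prop}

We need Carleson's embedding theorem \cite[Chapter I, Theorem 5.6]{gar81}. Suppose a positive measure $\sigma$ on the upper half-plane satisfies $\sigma(I\times(0,|I|])\le A|I|$ for all intervals $I$. Then, for $1<r<\infty$, the Poisson integral maps $L^r(\R)$ into $L^r(\sigma)$, with a bound depending only on $A$ and $r$. By M.~Riesz's theorem, the Cauchy integral does too.

\begin{lem}\label{lemcauchy}
Let $F\in B_\infty$ be nonzero and vanish on $\lambda_1,\dots,\lambda_N$. For $h\in\C^N$ define, almost everywhere on $\R$,
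\[
Uh(x)=w_F(x)\sum_{n=1}^N\frac{h_n}{x-\lambda_n}.
\]
Then, for every $1<s<\infty$,
\[
\|Uh\|_{L^s}\le C\|h\|_{\ell^s}\qquad\text{and}\qquad\|Uh\|_{L^{s,\infty}}\le C\sup_kk^{1/s}h_k^* .
\]
\end{lem}

\begin{proof}
The map $U$ is linear, so the second estimate follows from the first by real interpolation \cite[Theorem 5.3.1]{bl76}. To prove the first, split the sum according to the sign of $\im\lambda_n$. The two parts are treated in the same way, so we assume that $\im\lambda_n\ge0$ for all $n$.

We make a stopping-time construction of Calder\'on--Zygmund type. Let $r_n$ be the largest $r$ such that the disc $|z-\lambda_n|\le r$ contains at least $18r$ of the points $\lambda_1,\dots,\lambda_N$. It exists and lies in $[1/18,N/18]$. Put
\[
\xi_n=\lambda_n+ir_n .
\]
The counting measure of the $\xi_n$ is a Carleson measure with $A=36$. Indeed, suppose the square $I\times(0,|I|]$ contains $\xi_n$, so that $r_n\le|I|$. If it also contains $\xi_m$, then $\lambda_m$ and $\lambda_n$ lie in its closure, and so $|\lambda_m-\lambda_n|\le2|I|$. Since $2|I|>r_n$, there are fewer than $36|I|$ such $m$.

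Next we claim that, for real $x$ with $F(x)\ne0$,
\begin{equation}\label{eqlift}
\frac{w_F(x)}{|x-\lambda_n|}\le\frac2{|x-\xi_n|}.
\end{equation}
If $|x-\lambda_n|\ge r_n$, this holds because $|x-\xi_n|\le2|x-\lambda_n|$. Otherwise, at least $18r_n$ of the points lie within $2r_n$ of $x$. Lemma \ref{lemjen}(ii) then bounds the left side by $1/(2r_n)$, while $|x-\xi_n|\le2r_n$.

Now
\[
\Big|\frac1{x-\lambda_n}-\frac1{x-\xi_n}\Big|=\frac{r_n}{|x-\lambda_n|\,|x-\xi_n|},
\]
and $r_n\le\im\xi_n$. So \eqref{eqlift} gives
\[
|Uh(x)|\le\Big|\sum_n\frac{h_n}{x-\xi_n}\Big|+2\sum_n|h_n|\frac{\im\xi_n}{|x-\xi_n|^2}.
\]
Integrate each of the two sums against $g\in L^{s'}(\R)$, where $1/s+1/s'=1$. Up to constants, we obtain the pairing of $(h_n)$ with the values of the Cauchy integral of $g$ at the $\xi_n$, and the pairing of $(|h_n|)$ with the values of the Poisson integral. By H\"older's inequality and Carleson's theorem, both are at most $C\|h\|_{\ell^s}\|g\|_{L^{s'}}$ in modulus.
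\end{proof}

\begin{proof}[Proof of Proposition \ref{propvel}]
Assume $F\neq0$, and let $T$ be the function to be estimated. By \eqref{eqdiv} it lies in $B_1$, and $|T|=F^\sharp|Uh|$ almost everywhere on $\R$.

\medskip
Case (i): $p=2$. Lemma \ref{lemjen}(i) and the rearrangement inequality give
\begin{equation}\label{eqpoint}
w_F(x)\sum_n\frac{|h_n|}{|x-\lambda_n|}\le9\sum_k\frac{h_k^*}k\qquad\text{whenever }F(x)\ne0 .
\end{equation}
Hence $\|T\|_{L^2}\le9\|h\|_{\cS_2}\|F^\sharp\|_{L^2}\le C\|h\|_{\cS_2}\|F\|_{L^2}$.

\medskip
For $p\ne2$, define $s$ by \eqref{eqs}. Let $Y=L^{s,\infty}(\R)$ if $1<p<\infty$, and let $Y=L^2(\R)$ if $p=1$ or $\infty$. By Lemma \ref{lemcauchy}, $\|Uh\|_Y\le C\|h\|_{\cS_p}$. We use the inequality
\begin{equation}\label{eqpaley}
\|VH\|_{L^2}\le C\|V\|_Y\|H\|_{B_{\max(p,q)}} .
\end{equation}
For $p=1$ or $\infty$ it holds because $|H|\le\|H\|_{B_\infty}$ on $\R$. Otherwise it is H\"ormander's form of Paley's inequality \cite[Theorem 1.11]{hor60}: if $1<r<2$ and $1/s=1/r-1/2$, then $V\in L^{s,\infty}$ is a Fourier multiplier from $L^r$ to $L^2$ of norm at most $C\|V\|_{L^{s,\infty}}$.

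\medskip
Case (ii): $p>2$. Let $V=(P*|Uh|^2)^{1/2}$. Convolution with $P$ is bounded on $L^1$, and on $L^{s/2,\infty}$ when $s>2$. So $\|V\|_Y\le C\|h\|_{\cS_p}$. By \eqref{eqmax}, Fubini's theorem and \eqref{eqpaley},
\[
\|T\|_{B_p}^2\le\int(F^\sharp)^2|Uh|^2\,dx\le C\int|F|^2V^2\,dx\le C\|h\|_{\cS_p}^2\|F\|_{B_p}^2 .
\]

\medskip
Case (iii): $p<2$. Let $g$ be the density of $T$. Given $f\in C[-\pi,\pi]$, let $H$ be the transform with density $\bar f$, so that $\|H\|_{B_q}=\|f\|_{X_p}$. By Plancherel's theorem and \eqref{eqpaley},
\[
\Big|\int_{-\pi}^\pi gf\,\frac{dt}{2\pi}\Big|=\Big|\int_\R T\,\overline H\,dx\Big|
\le\|F^\sharp\|_{L^2}\,\|(Uh)H\|_{L^2}\le C\|F\|_{B_p}\|h\|_{\cS_p}\|f\|_{X_p}.
\]
Such $f$ are dense in $X_p$, and the result follows.
\end{proof}

\section{Proofs of Stability}\label{secpos}

\subsection{Proof of Sufficiency in Theorem \ref{thmmain}}

\begin{proof}
Let $h_n=\mu_n-\lambda_n$, and suppose $h\in\cS_p$. This hypothesis is symmetric in $\Lambda$ and $M$. It survives if we delete the same finitely many indices from both sequences, or adjoin the same finitely many points. So it suffices to show that if $\Lambda$ is incomplete in $X_p$, then so is $M$.

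Let $F\in B_p$ be nonzero and vanish on $\Lambda$. Fix $N$, and for $0\le\tau\le1$ put
\[
F_\tau(z)=F(z)\prod_{n=1}^N\Big(1-\frac{\tau h_n}{z-\lambda_n}\Big).
\]
By \eqref{eqdiv}, this is a polynomial in $\tau$ with coefficients in $B_p$. It vanishes on the points $\lambda_n+\tau h_n$, $n\le N$, and
\[
\partial_\tau F_\tau(z)=-\sum_{n=1}^Nh_n\frac{F_\tau(z)}{z-\lambda_n-\tau h_n}.
\]
Write $G_N$ for the function obtained at $\tau=1$. Proposition \ref{propvel} and Gronwall's inequality give
\[
\|G_N\|_{B_p}\le\exp\big(C\|h\|_{\cS_p}\big)\,\|F\|_{B_p}.
\]
A subsequence of $(G_N)$ therefore converges locally uniformly to some $G\in B_p$, and $G$ vanishes on $M$.

It remains to see that $G\ne0$. Choose a real $x\notin M$ with $F(x)\neq0$. Since $\cS_p\subseteq\cS_2$, inequality \eqref{eqpoint} shows that $\sum_n|h_n|/|x-\lambda_n|<\infty$. So $G(x)$ is $F(x)$ times an absolutely convergent product of nonzero factors.
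\end{proof}

\subsection{Proof of the Inequality in Theorem \ref{thmbdd}}

\begin{proof}
Divide the passage from $\Lambda$ to $M$ into $\lceil4\delta\rceil$ equal steps. As before, we are reduced to the following assertion: if $\Lambda$ is incomplete in $X_2$ and $h_n=\mu_n-\lambda_n$ satisfies $|h_n|\le1/4$, then $M$ with one term deleted is incomplete.

Let $F\in B_2$ be nonzero and vanish on $\Lambda$. Translating both sequences by a real number, we may assume $F(0)\ne0$. Changing finitely many $\mu_n$, we may assume that $h_n=0$ when $|\lambda_n|<1$. Let $K$ denote constants that may depend on $F$. Parts (i) and (iii) of Lemma \ref{lemjen}, at $x=0$, show that the $k$-th smallest $|\lambda_n|$ is at least $k/K$, and that
\begin{equation}\label{eqorigin}
\sum_{|\lambda_n|\ge R}\frac1{|\lambda_n|^2}\le\frac KR,\qquad
\sum_{|\lambda_n|\le R}\frac1{|\lambda_n|}\le2\log R+K,\qquad R\ge1 .
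\end{equation}

Let $J$ be a finite set of indices with $|\lambda_n|\ge1$. Write $\lambda_n(\tau)=\lambda_n+\tau h_n$, and this time normalize at the origin:
\[
F_\tau(z)=F(z)\prod_{n\in J}\frac{1-z/\lambda_n(\tau)}{1-z/\lambda_n},\qquad0\le\tau\le1 .
\]
This is a finite linear combination of fixed elements of $B_2$ with coefficients smooth in $\tau$, and
\[
\partial_\tau F_\tau(x)=F_\tau(x)\sum_{n\in J}h_n\Big(\frac1{\lambda_n(\tau)-x}-\frac1{\lambda_n(\tau)}\Big).
\]
Let $x$ be real with $F_\tau(x)\neq0$, and put $\langle x\rangle=(1+x^2)^{1/2}$. A term of the sum with $|\lambda_n|>4\langle x\rangle$ has modulus at most $|x|/|\lambda_n|^2$. By \eqref{eqorigin}, these terms total at most $K$. Denote summation over the remaining indices by $\sum'$. For these we have $|x-\lambda_n(\tau)|\le6\langle x\rangle$ and $|\lambda_n(\tau)|^{-1}\le|\lambda_n|^{-1}+|\lambda_n|^{-2}$. So \eqref{eqorigin}, and Lemma \ref{lemjen}(iii) applied to $F_\tau$, give
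\begin{align*}
{\sum}'\frac1{|\lambda_n(\tau)|}&\le2\log\langle x\rangle+K,\\
{\sum}'\frac{|F_\tau(x)|}{|x-\lambda_n(\tau)|}&\le2|F_\tau(x)|\log\langle x\rangle+CF_\tau^\sharp(x).
\end{align*}
Since $|h_n|\le1/4$, we conclude that
\begin{equation}\label{eqlog}
|\partial_\tau F_\tau(x)|\le|F_\tau(x)|\log\langle x\rangle+KF_\tau^\sharp(x).
\end{equation}

The logarithm can be absorbed by a weight that changes with $\tau$. Let
\[
I(\tau)=\int_\R|F_\tau(x)|^2\langle x\rangle^{-2\tau}\,dx ,
\]
which is continuous on $[0,1]$ and differentiable on $(0,1)$. By the concavity of $u\mapsto u^\tau$,
\[
\big(P*\langle\cdot\rangle^{-2\tau}\big)(x)\le\big(P*\langle\cdot\rangle^{-2}\big)(x)^\tau=\Big(\frac2{4+x^2}\Big)^\tau\le2\langle x\rangle^{-2\tau}.
\]
In $I'$, the derivative of the weight cancels the first term on the right of \eqref{eqlog}. Using \eqref{eqmax} and the last display, we get
\[
I'(\tau)\le2K\int_\R F_\tau^\sharp(x)^2\langle x\rangle^{-2\tau}\,dx\le CK\,I(\tau).
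\]
Thus $I(1)=\int|F_1|^2\langle x\rangle^{-2}dx$ is bounded independently of $J$. By \eqref{eqmax} and \eqref{eqgrow} at $x=0$, the functions $F_1$ are also uniformly bounded on compact subsets of $\C$.

Fix $m$ with $|\lambda_m|\ge1$, and for $J\ni m$ let $G_J(z)=F_1(z)/(z-\mu_m)$. The two bounds just obtained, with the maximum principle near $\mu_m$, show that the $G_J$ are bounded in $B_2$. Also $G_J(0)=-F(0)/\mu_m\neq0$. Let $J$ increase to $\{n:|\lambda_n|\ge1\}$. A subsequential limit of the $G_J$ is a nonzero element of $B_2$ that vanishes on $(\mu_n)_{n\ne m}$.
\end{proof}

\section{Proofs of Sharpness}\label{secneg}

Throughout this section $S(z)=\pi^{-1}\sin\pi z$. For an integer $n$, the function $S(z)/(z-n)$ is the transform with density $(-1)^ne^{-int}$.

\subsection{A Lemma on Multipliers}

The following is a standard consequence of Khintchine's inequality. For $p=1$ and $p=\infty$ it is a form of the Orlicz--Paley--Sidon theorem.

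\begin{lem}\label{lemmult}
Let $p\ne2$, let $0\le\varepsilon_n\le1$, and suppose $\varepsilon\notin\cS_p$. For every $A>0$ there are distinct indices $n_1,\dots,n_N$ and real numbers $b_k,c_k,h_k$, $1\le k\le N$, such that $|h_k|\le\varepsilon_{n_k}$ and
\[
\Big\|\sum_kb_ke^{ikt}\Big\|_{X_p}\le1,\qquad
\Big\|\sum_kc_ke^{ikt}\Big\|_{X_q}\le1,\qquad
\Big|\sum_kb_kc_kh_k\Big|>A .
\]
\end{lem}

\begin{proof}
The statement is symmetric in $p$ and $q$, so assume $p<2$.

Suppose first that $p>1$. Given $N$, choose indices with $\varepsilon_{n_k}\ge\varepsilon_N^*/2$. The Dirichlet sum $\sum_1^Ne^{ikt}$ has $X_p$ norm at most $CN^{1-1/p}$. By Khintchine's inequality there are signs $\sigma_k$ for which $\sum_1^N\sigma_ke^{ikt}$ has $X_q$ norm at most $CN^{1/2}$. Normalize these two polynomials to obtain $b$ and $c$, and put $h_k=\sigma_k\varepsilon_N^*/2$. Then
\[
\sum_kb_kc_kh_k\ge C^{-1}N^{1/p-1/2}\varepsilon_N^*,
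\]
which is unbounded in $N$.

Now let $p=1$. Put $b_k=1-|k-2m|/(2m)$ for $1\le k<4m$. These are the shifted coefficients of a Fej\'er kernel, so the corresponding polynomial has $X_1$ norm $1$, and $b_k\ge1/2$ for $m\le k\le3m$. By the choice of $m$ and of the indices, we can make $\sum b_k^2\varepsilon_{n_k}^2$ as large as we like. Khintchine's inequality then gives $h_k=\pm\varepsilon_{n_k}$ with $\|\sum b_kh_ke^{ikt}\|_{X_1}>2A$. By duality there is a trigonometric polynomial $g$ with $|g|\le1$ and $|\sum b_kh_k\hat g(k)|>2A$. Taking the real or the imaginary parts of its coefficients does not increase the supremum norm. One of these two choices gives real $c_k$ with $|\sum b_kc_kh_k|>A$. Finally, extend $b$, $c$ and $h$ by zeros to a common interval of integers, and translate that interval so that it starts at $1$.
\end{proof}

\subsection{Proof of Theorem \ref{thmdir}}

This will also prove necessity in Theorem \ref{thmmain}.

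\begin{proof}
Replacing $\varepsilon_n$ by $\min(\varepsilon_n,1)$, or discarding finitely many terms, leaves $\varepsilon$ outside $\cS_p$. So we assume $\varepsilon_n\le1$. We treat $p\ne2$ first.

\medskip
\emph{Step 1: The induction.} Starting from $R_0(z)=1/z$ and $m_0=1$, we construct rational functions $R_j$ and $m_j$ such that
\[
F_j=SR_j,\qquad G_j=F_jm_j
\]
are entire. At stage $j\ge1$, set aside one unused index of $\varepsilon$, never to be used by the construction. Apply Lemma \ref{lemmult} to the indices not yet used or set aside, and rescale $c$. We obtain real numbers $b_k,c_k,h_k$, $1\le k\le N$, with $|h_k|\le\varepsilon_{n_k}$ and
\[
\Big\|\sum b_ke^{ikt}\Big\|_{X_p}\le1,\qquad
\Big\|\sum c_ke^{ikt}\Big\|_{X_q}\le2^{-j},\qquad
\Big|\sum b_kc_kh_k\Big|>2j+2 .
\]
Choose $\eta>0$ with $N\eta\le2^{-j-3}$ and $\eta\sum|b_kh_k|\le1$. Then choose $D\ge2$ with $\eta(D-1)>\max|c_k|$. For a large even integer $L$, let $x_k=kL$ and $a_k=x_k-1$, and put
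\begin{gather*}
\rho_j(z)=\sum_{k=1}^N\Big(\frac\eta{z-x_k}+\frac{c_k}{(z-x_k)(z-x_k-1)}\Big),\qquad R_j=R_{j-1}+\rho_j,\\
m_j(z)=m_{j-1}(z)\prod_{k=1}^N\Big(1-\frac{\omega h_k}{z-a_k}\Big),\qquad
\psi_j(H)=\sum_{k=1}^Nb_kH(a_k).
\end{gather*}
All these data depend on $j$. We call the $x_k$ \emph{centers}, and the $a_k$ \emph{moved points}. We take $L$ so large that the intervals $[x_k-D,x_k+D]$ are disjoint, and lie to the right of $0$ and of all the intervals from earlier stages. Then every moved point is a zero of every $F_i$.

Since $L$ is an integer, $\psi_j$ is a functional of norm at most $1$ on $B_p$. The density of $S\rho_j$ is
\[
\eta\sum_ke^{-ikLt}-(1+e^{-it})\sum_kc_ke^{-ikLt},
\]
and therefore
\begin{equation}\label{eqsmall}
\|F_j-F_{j-1}\|_{B_p}\le3\cdot2^{-j}.
\end{equation}
We claim that the following also hold when $L$ is large enough.
\begin{enumerate}
\item[(a)] $\sum_k1/a_k\le2^{-j}$, and $|z\rho_j(z)|\le2^{-j-1}$ on $\Gamma$.
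\item[(b)] $R_j(x-D)<0<R_j(x+D)$ for every center $x$ chosen so far, where $D$ is the number from the stage of $x$.
\item[(c)] $|\psi_i(G_j)|>i$ for $1\le i\le j$.
\end{enumerate}

For (a), note that \eqref{eqgamma} gives $|z\rho_j(z)|\le\sqrt2N\eta+2L^{-1}\sum|c_k|$ on $\Gamma$.

As $L\to\infty$, we have $\rho_j\to0$ and $m_j/m_{j-1}\to1$ locally uniformly. Since $Sm_{j-1}$ is entire, also $G_j\to G_{j-1}$. So the finitely many strict inequalities in (b) and (c) that come from earlier stages persist. For the new ones, observe that for fixed $u\ne0,1$,
\[
R_j(x_k+u)\longrightarrow\frac\eta u+\frac{c_k}{u(u-1)}.
\]
Taking $u=\pm D$ gives (b). As $a_k$ is odd, taking $u=-1$ gives $F_j'(a_k)=-R_j(a_k)\to\eta-c_k/2$. At $a_k$, all the factors of $m_j$ tend to $1$, apart from the one that belongs to $a_k$. Hence
\[
\psi_j(G_j)\longrightarrow\omega\sum_kb_kh_k\Big(\frac{c_k}2-\eta\Big).
\]
The limit has modulus greater than $j$, and this gives (c).

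\medskip
\emph{Step 2: The limit.} By \eqref{eqsmall}, $F_j$ converges in $B_p$ to a function $F$. By (a),
\[
|F(z)|\ge\frac{|S(z)|}{2|z|},\qquad z\in\Gamma\setminus\{0\}.
\]
The zero sequence $\Lambda$ of $F$ is therefore incomplete in $X_p$, and it contains all the moved points.

The reciprocals of the moved points are summable. So $m_j$ converges, locally uniformly away from those points, to a function $m$ that is a constant times a quotient of two canonical products of genus zero. By \eqref{eqgamma} and dominated convergence, $m(z)\to1$ as $z\to\infty$ on $\Gamma$. Thus $G=Fm$ is entire, has order at most $1$, and satisfies the lower bound in Lemma \ref{lemtest}. By the maximum principle, $G_j\to G$ locally uniformly on all of $\C$. So (c) gives $|\psi_i(G)|\ge i$ for every $i$, and $G\notin B_p$. By Lemma \ref{lemtest}, the zero sequence of $G$ is complete in $X_p$.

That sequence is obtained from $\Lambda$ by replacing each moved point $a_k$ by $a_k+\omega h_k$. Give $a_k$ the index $n_k$. Infinitely many indices remain, and so do infinitely many points of $\Lambda$, since $F$ vanishes at the negative integers. Match them in any way, with displacement zero. The resulting displacements are bounded by the $\varepsilon_n$.

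\medskip
\emph{Step 3: The location of $\Lambda$.} Suppose that $K$ centers have been chosen by stage $j$, and write
\[
R_j(z)=\frac{Q_j(z)}{z\prod_x(z-x)(z-x-1)},
\]
the product being over those centers. Then $Q_j$ is a real polynomial of degree at most $2K$, and $Q_j(0)>0$. The denominator is positive at each of the points $x\pm D$. By (b), $Q_j$ alternates in sign along the $2K+1$ points consisting of $0$ and the $x\pm D$. So it has one zero between each consecutive pair of them, and no other zeros.

The zeros of $F_j$ are thus real. They are obtained from $\mathbb Z\setminus\{0\}$ by removing two points and inserting two points between each $x+D$ and the preceding point of this form (or $0$, for the first center). Their number in any bounded interval therefore differs from its length by at most an absolute constant. By Hurwitz's theorem, $\Lambda$ is real and has the same property.

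\medskip
\emph{Step 4: The case $p=2$.} Now $\omega=1$. At stage $j$, choose new indices $n_1,\dots,n_N$ with $\sum_k\varepsilon_{n_k}/k>j2^{j+1}$. Form $\rho_j$ with the single center $x_1=L$, taking $c_1=2^{-j}$, $\eta=2^{-j-3}$ and $D=10$. Form $m_j$ with $a_k=L-k$ and $h_k=-\varepsilon_{n_k}$ for $1\le k\le N$, where $L$ is so large that these points lie to the right of all earlier intervals. Let $\psi_j(H)=H(L)$. Then $F_j(L)=\eta-c_1$, so as $L\to\infty$,
\[
|\psi_j(G_j)|\longrightarrow(c_1-\eta)\prod_{k=1}^N\Big(1+\frac{\varepsilon_{n_k}}k\Big)>j .
\]
Thus \eqref{eqsmall}, (a), (b) and (c) hold for large $L$, and Steps 2 and 3 apply without change.
\end{proof}

\subsection{Proof of Sharpness in Theorem \ref{thmbdd}}

\begin{proof}
Let $d=\lceil4\delta\rceil$, fix an integer $n_0>2\delta$, and put $x_j=n_04^{j^2}$ for $j\geq1$. Implied constants may depend on $\delta$ and $n_0$. The function
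\[
F(z)=S(z)\Big(\frac1z+\sum_{j\ge1}\frac{2^{-j}}{z-x_j}\Big)
\]
belongs to $B_2$, and $|F(x_j)|=2^{-j}$. The terms in the bracket have imaginary parts of the same sign, so the bracket has modulus at least $|\im z|/|z|^2$. Hence the zero sequence $\Lambda$ of $F$ is real, and $E_2(\Lambda)\le-1$.

Let $Z$ be the set of integers $n$, other than the $x_j$, with $|n|\ge n_0$. These all belong to $\Lambda$. For $n\in Z$, let $h_n=\delta$ if $n<0$ or if $x_j<n\le2x_j$ for some $j$, and let $h_n=-\delta$ otherwise. Form $M$ from $\Lambda$ by moving each $n\in Z$ to $n+h_n$. Then $M$ is the zero sequence of the entire function $G=Fm$, where
\[
m(z)=\prod_{n\in Z}\frac{1-z/(n+h_n)}{1-z/n}=\prod_{n\in Z}\frac{1+h_n/(n-z)}{1+h_n/n}.
\]
Up to a factor $e^{az}$, this is a quotient of canonical products of genus one, whose zeros have exponent of convergence $1$. So $G$ has order at most $1$.

Suppose that $z\in\Gamma$ is large, or that $z=x_j$ with $j$ large. Then each $h_n/(n-z)$ is either positive or at most $1/2$ in modulus. Expanding the logarithms, we find
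\begin{equation}\label{eqlogm}
\log|m(z)|=\re\sum_{n\in Z}\frac{h_nz}{n(n-z)}+O(1).
\end{equation}
On $\Gamma$ this is $O(\log|z|)$, by \eqref{eqgamma}. So $G$ satisfies the lower bound in Lemma \ref{lemtest}.

Now take $z=x=x_j$. The terms in \eqref{eqlogm} are positive, except possibly when $n>2x$, or when $x_i<n\le2x_i$ for some $i<j$. The absolute values of the terms in each of these $j$ ranges total $O(1)$. Restoring the integers outside $Z$, other than $0$ and $x$, also costs $O(1)$. Therefore
\[
\log|m(x)|=\delta\sum_{n\ne0,x}\frac{x}{|n|\,|n-x|}+O(j)=4\delta\log x+O(j).
\]
So $|G(x_j)|=x_j^{4\delta}e^{O(j)}$. Since $\log x_j\ge j^2$ and $d-1<4\delta$, the quotient of $G$ by any $d-1$ of its linear factors is unbounded on $\R$, and hence is not in $B_2$. By Lemma \ref{lemtest}, $E_2(M)\ge d-1$. Together with $E_2(\Lambda)\le-1$ and the inequality already proved, this gives $E_2(\Lambda)=-1$ and $E_2(M)=d-1$.
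\end{proof}

\end{document}
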